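# Noetherian Ext-algebras of noncommutative complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirkman, Kuzmanovich and Zhang proved that the Ext-algebra of a quotient of a noetherian Artin–Schelter regular algebra by a regular normalizing sequence has polynomial growth. They asked whether it is noetherian. We prove that it is whenever the sequence minimally generates its two-sided ideal. In that case all finitely generated graded modules have rational Poincaré series, and the Krull and Gelfand–Kirillov dimensions of the Ext-algebra agree. Without minimality the answer is negative, already in codimension two, and in higher codimension the Poincaré series can be transcendental.

## 1. Introduction

Algebras are connected graded and locally finite over a field $k$. Modules are graded, bounded below, and left modules unless stated otherwise. Put $E(A)=\operatorname{Ext}_A^*(k,k)$ and
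$$P^A_M(s,t)=\sum_{i,j}\dim \operatorname{Tor}^A_i(k,M)_j\,s^it^j .$$
We bigrade $\operatorname{Ext}_A(M,k)$ so that this is its Hilbert series. As in [KKZ], $\operatorname{GKdim}E(A)$ means the growth exponent of $\sum_{i\le m}\dim E^i(A)$.

Homogeneous elements $\Omega_1,\dots,\Omega_n\in C$ of degrees $d_1,\dots,d_n>0$ form a *regular normalizing sequence* if each $\Omega_j$ is a normal non-zero-divisor modulo $(\Omega_1,\dots,\Omega_{j-1})$. If $C$ is noetherian and AS regular, then $A=C/(\Omega_1,\dots,\Omega_n)$ is a *classical complete intersection* (cci).

### Previous results

Kirkman, Kuzmanovich and Zhang proved that such an $A$ has $\operatorname{GKdim}E(A)\le n$, and that $E(A)$ is noetherian if $n=1$ [KKZ, Theorems 0.1, 1.11, 1.12]. Their Question 6.5 asks whether, in characteristic zero, $E(A)$ is always noetherian. The best partial answers I know are the following.

- Gulliksen [Gu] proved finiteness and rationality over commutative complete intersections.
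- Shelton and Tingey [ST] described $E(A)$ when $C$ is Koszul and the $\Omega_j$ are quadratic.
- Ferraro and Moore [FM] answered the question positively when $C$ is a skew polynomial ring and every $\Omega_j$ is normal in $C$ itself. For those rings, Ferraro, Moore and Pollitz [FMP] proved finiteness of Ext for modules that respect the associated colour grading.
- Negron and Pevtsova [NP] proved finite generation for finite-dimensional algebras that have a deformation of finite global dimension over a smooth *central* subalgebra.

### New results

Call the sequence *irredundant* if no $\Omega_j$ lies in the two-sided ideal generated by the others. In a commutative ring every regular sequence is irredundant.

**Theorem A.** *Let $k$ be any field, and let $C$ satisfy $\dim_kE(C)<\infty$; for example, $C$ may be any noetherian AS regular algebra. Let $\Omega_1,\dots,\Omega_n$ be an irredundant regular normalizing sequence, with quotient $A$. Let $S\subseteq E(A)$ be the subalgebra generated by $\ker(E^2(A)\to E^2(C))$, a space of dimension at most $n$.*

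1. *$E(A)$ is a noetherian $S$-module on each side. In particular it is a finitely generated, left and right noetherian algebra.*
2. *Let $M$ be an $A$-module with $\dim_k\operatorname{Ext}_C(M,k)<\infty$; if $C$ is noetherian, this holds for every finitely generated $M$. Then $\operatorname{Ext}_A(M,k)$ is a noetherian $S$-module, and*
$$P^A_M(s,t)\prod_{j=1}^n(1-s^2t^{d_j})\in\mathbb Z[s,t^{\pm1}].$$
3. *The left and right Krull dimensions of $E(A)$ both equal $\operatorname{GKdim}E(A)$, which is an integer at most $n$. In the notation of [KKZ], $nci(A)=gci(A)$.*

The hypothesis is automatic in many situations.

**Proposition 1.** *A regular normalizing sequence is irredundant in each of these cases:*

*(a) every $\Omega_j$ is normal in $C$;*

*(b) no difference $d_i-d_j$ with $i<j$ is the degree of a minimal generator of $C$. This includes every sequence with $d_1\le\dots\le d_n$.*

Thus Theorem A extends the noetherianity theorem of [FM] from skew polynomial rings to all noetherian AS regular algebras. It also covers elements that are normal only modulo their predecessors.

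The hypothesis cannot be dropped, so Question 6.5 of [KKZ] has a negative answer.

**Theorem B.** *Let $q\in k^\times$ not be a root of unity, and let $d\ge2$. Let*
$$C=\bigl(k\langle x,w\rangle/(xw-qwx)\bigr)[v],$$
*with generators of degree one. Then $\Omega_1=w^dx$, $\Omega_2=w^d-v^d$ is a regular normalizing sequence. For $A=C/(\Omega_1,\Omega_2)$, the algebra $E(A)$ is not finitely generated, and is neither left nor right noetherian. Moreover $1\le\dim E^i(A)\le4$ for all $i\ge0$.*

This algebra has $gci(A)=1$. By Theorem A it is not a hypersurface, so $cci(A)=2$. Hence both questions following (E1.11.8) in [KKZ] have negative answers, even among classical complete intersections.

Together the two theorems determine which degree sequences force noetherianity.

**Corollary.** *Suppose $k$ is not algebraic over a finite field, and fix $d_1,\dots,d_n\ge2$. The following are equivalent.*

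*(i) $E(A)$ is noetherian whenever $A$ is the quotient of a noetherian AS regular algebra generated in degree one by a regular normalizing sequence of degrees $d_1,\dots,d_n$.*

*(ii) There are no $i<j$ with $d_i=d_j+1$.*

Rationality can also fail without irredundancy.

**Theorem C.** *Over every field of characteristic zero there is a classical complete intersection $A$ with*
$$\lim_{m\to\infty}\frac1{m^4}\sum_{i\le m}\dim E^i(A)=\frac16\Bigl(1+\frac1{\sqrt5}\Bigr).$$
*Its Poincaré series $\sum_i\dim E^i(A)s^i$ is transcendental over $\mathbb Q(s)$.*

The proof of Theorem A follows Gulliksen's idea of using cohomology operators of degree two. Here the operators need not commute, even up to scalars, and the normalizing automorphism of one need not preserve the subalgebra generated by the others. Lemma 4 is a Hilbert basis theorem that needs no such invariance.

## 2. Change of rings

A surjection $B\to A$ induces a restriction map $\pi:\operatorname{Ext}_A(M,k)\to\operatorname{Ext}_B(M,k)$ compatible with Yoneda products. The following lemma is essentially known; compare [CS, §6].

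**Lemma 2.** *Let $\Omega\in B$ be a normal non-zero-divisor of degree $d>0$, with $\Omega b=\sigma(b)\Omega$, and put $A=B/(\Omega)$. Let $\theta$ be the automorphism of $E(A)$ induced by $\sigma^{-1}$. There is $z\in E(A)$ of bidegree $(2,d)$ such that*
$$za=\theta(a)z\qquad(a\in E(A)),$$
*and such that for every $A$-module $M$ there is an exact sequence*
$$\cdots\to\operatorname{Ext}^{i-2}_A(M,k)\xrightarrow{z\cdot}\operatorname{Ext}^i_A(M,k)\xrightarrow{\pi}\operatorname{Ext}^i_B(M,k)\to\operatorname{Ext}^{i-1}_A(M,k)\xrightarrow{z\cdot}\cdots\tag{1}$$
*The kernel of $E(A)\to E(B)$ is $zE(A)=E(A)z$, and it is $\theta$-stable.*

*Proof.* The ideal $J=(\Omega)$ is free of rank one on each side. So the complex of $A$-bimodules $A\otimes^{\mathbf L}_BA$ has only two homology modules, $H_0=A$ and $H_1=J/J^2$. Apply $\mathbf R\mathrm{Hom}_A(-,N)$ to its truncation triangle. This gives a triangle
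$$\Phi(N)[-2]\xrightarrow{\chi_N}N\to\mathbf R\mathrm{Hom}_B(A,N)\to\Phi(N)[-1],$$
natural in the complex $N$ and compatible with shifts. Here $\Phi=\operatorname{Hom}_A(J/J^2,-)$ is restriction along $\sigma$ followed by an internal shift by $d$.

Put $z=\chi_k$. Applying $\operatorname{Ext}_A(M,-)$ gives (1). Naturality of $\chi$ with respect to morphisms between shifts of $k$ gives $az=z\sigma^*(a)$, which is the commutation rule. Finally, $\theta$ preserves $\ker\pi$ because $\sigma$ is an automorphism of $B$ preserving $J$. ∎

We also use the reduced cobar complex, which computes $E(B)$. Its $i$-cochains form the graded dual of $B_{>0}^{\otimes i}$, and
$$(\delta f)(a_0,\dots,a_i)=\sum_{r=1}^i(-1)^rf(a_0,\dots,a_{r-1}a_r,\dots,a_i).$$
Restriction is pullback of cochains. Concatenation induces the Yoneda product, up to conventions of order and sign that do not affect our arguments.

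Given a regular normalizing sequence in $C$, put $\mathfrak m=C_{>0}$ and
$$I_j=(\Omega_1,\dots,\Omega_j),\qquad D_j=\mathfrak mI_j+I_j\mathfrak m,\qquad A_j=C/I_j,$$
$$K_j=\ker\bigl(E^2(A_j)\to E^2(C)\bigr).$$
The elements $\Omega_1,\dots,\Omega_j$ span $I_j/D_j$. By the graded Nakayama lemma, the sequence is irredundant if and only if it is linearly independent modulo $D_n$.

Let $z_j\in E^2(A_j)$ be the class that Lemma 2 attaches to $A_{j-1}\to A_j$. It spans the kernel of $E^2(A_j)\to E^2(A_{j-1})$. Hence $z_j\in K_j$ and $\dim K_j\le j$.

**Lemma 3.** *If the sequence is irredundant, then $\pi(K_j)=K_{j-1}$.*

*Proof.* The inclusion $\subseteq$ is clear. Represent a homogeneous class in $K_{j-1}$ by a cocycle $f$. Its pullback to $C$ is a coboundary, so $f(\bar a,\bar b)=g(ab)$ for a homogeneous functional $g$ on $\mathfrak m$. Necessarily $g(D_{j-1})=0$.

The elements $\Omega_1,\dots,\Omega_{j-1}$ are independent modulo $D_n\supseteq D_j$, so $I_{j-1}\cap D_j=D_{j-1}$. Hence there is a homogeneous functional $g'$ on $\mathfrak m$ that agrees with $g$ on $I_{j-1}$ and vanishes on $D_j$.

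The formula $f'(\bar a,\bar b)=g'(ab)$ defines a cocycle for $A_j$ whose class lies in $K_j$. The functional $g'-g$ descends to $\mathfrak m/I_{j-1}$, so $\pi[f']=[f]$. ∎

## 3. A Hilbert basis lemma

Let $E$ be an $\mathbb N^2$-graded algebra with finite-dimensional components. Let $z\in E$ have bidegree $(2,d)$. Let $\theta$ be a bigraded automorphism with $za=\theta(a)z$ for all $a$ and $\theta(Ez)=Ez$. Then $\theta$ acts on $\bar E=E/Ez$.

Let $R\subseteq E$ be a bigraded subalgebra containing $z$, with image $\bar R\subseteq\bar E$. **We do not assume that $\theta$ preserves $R$ or $\bar R$.**

For a bigraded left $R$-submodule $N\subseteq E$ and $l\ge0$, define a left $\bar R$-submodule of $\bar E$ by
$$N_l=\{\bar a:\ a\in E,\ az^l\in N\}.$$
Write $O_l$ for this module when $N=0$. The map $\bar a\mapsto az^l$ induces an $R$-linear isomorphism, raising bidegrees by $(2l,dl)$,
$$N_l/O_l\;\cong\;(N\cap Ez^l)/(N\cap Ez^{l+1}).\tag{2}$$

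To handle ungraded submodules, order $\mathbb N^2$ lexicographically and take leading forms. This gives a strictly order-preserving map from all $R$-submodules of $E$ to bigraded ones.

**Lemma 4.** *Suppose $\bar E$ is a noetherian left $\bar R$-module. Then for every $N$ as above, $N_{l+1}=\theta(N_l)$ for $l\gg0$. Moreover $E$ is a noetherian left $R$-module.*

*Proof.* Consider the linear spans
$$\Gamma_r=\bar R\,\theta(\bar R)\cdots\theta^r(\bar R).$$
They form an ascending chain of left $\bar R$-submodules of $\bar E$, so the chain stabilizes at some $\Gamma=\Gamma_r$. We have $\theta(\Gamma)\subseteq\Gamma_{r+1}=\Gamma$. Since homogeneous components are finite-dimensional, $\theta(\Gamma)=\Gamma$.

For $c_0,\dots,c_r\in R$ we have
$$z\cdot az^l=\theta(a)z^{l+1},\qquad (c_0zc_1z\cdots zc_r)\cdot az^l=c_0\theta(c_1)\cdots\theta^r(c_r)\,\theta^r(a)\,z^{l+r}.$$
Hence $\theta(N_l)\subseteq N_{l+1}$ and $\Gamma\theta^r(N_l)\subseteq N_{l+r}$.

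Put $L_l=\theta^{-l}(N_l)$. These subspaces form an ascending chain. Since $\Gamma$ is $\theta$-stable and contains $\bar R$,
$$L_l\subseteq\bar RL_l\subseteq\Gamma L_l\subseteq L_{l+r}.$$
The chain of submodules $\bar RL_l$ stabilizes, and therefore so does the chain $L_l$. Thus there is $m$ with $N_{l+1}=\theta(N_l)$ for $l\ge m$.

For each $l\le m$, choose finitely many homogeneous elements $az^l\in N$ whose coefficients $\bar a$ generate $N_l$. Let $N'\subseteq N$ be the $R$-submodule they generate. Then $N'_l=N_l$ for $l\le m$. For $l>m$ we have $N'_l\supseteq\theta^{l-m}(N'_m)=N_l$. By (2), $N'$ and $N$ have the same Hilbert series, so $N'=N$.

Every bigraded submodule is therefore finitely generated. Taking leading forms shows that $E$ is a noetherian $R$-module. ∎

## 4. Proofs of Theorem A and Proposition 1

Put $E_j=E(A_j)$, $u_j=s^2t^{d_j}$, and
$$\Lambda_j=\frac{1}{(1-u_1)\cdots(1-u_j)}\,\mathbb Z[s,t^{\pm1}].$$
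By (1) and induction, each $E^i(A_j)$ is finite-dimensional.

For a nonzero bigraded space $N$ with Hilbert series $H_N\in\Lambda_j$, let $\gamma(N)\le j$ be the order of the pole of $H_N(s,1)$ at $s=1$. The coefficients of $H_N(s,1)$ are nonnegative and eventually quasi-polynomial. So $\gamma(N)$ is the growth exponent of their partial sums.

**Claim.** *Let $R$ be any bigraded subalgebra of $E_j$ containing $K_j$. Then $E_j$ is a noetherian left $R$-module. Every nonzero bigraded $R$-subquotient $N$ of $E_j$ satisfies $H_N\in\Lambda_j$ and $\operatorname{Kdim}_RN\ge\gamma(N)$.*

*Proof.* For $j=0$ this holds because $E_0$ is finite-dimensional.

Let $j>0$ and $z=z_j\in R$. Lemma 2 identifies $\bar E=E_j/E_jz$ with the subalgebra $\pi(E_j)$ of $E_{j-1}$. By Lemma 3, $\bar R=\pi(R)$ contains $K_{j-1}$. By induction, $E_{j-1}$ is a noetherian $\bar R$-module, and hence so is $\bar E$. Lemma 4 now shows that $E_j$ is a noetherian $R$-module.

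Write $N=N'/N''$ with $N''\subseteq N'\subseteq E_j$. Filter $N$ by the images of $N'\cap E_jz^l$. By (2), the factors are shifts of
$$G_l=N'_l/N''_l .$$
These are bigraded $\bar R$-subquotients of $E_{j-1}$, so the induction hypothesis applies to them. By Lemma 4 there is $m$ with $H_{G_l}=H_{G_m}$ for all $l\ge m$. Therefore
$$H_N=\sum_{l<m}u_j^lH_{G_l}+\frac{u_j^m}{1-u_j}H_{G_m}\in\Lambda_j.$$

All terms have nonnegative coefficients, so their poles at $s=1$ do not cancel. There are two possibilities.

- $\gamma(N)=\gamma(G_l)$ for some nonzero $G_l$ with $l<m$. Then $\operatorname{Kdim}N\ge\operatorname{Kdim}G_l\ge\gamma(N)$.
- $G_m\ne0$ and $\gamma(N)=\gamma(G_m)+1$. Then $N$ has a descending chain with infinitely many factors of Krull dimension at least $\gamma(G_m)$. Hence $\operatorname{Kdim}N\ge\gamma(G_m)+1$. ∎

Lemma 4 and the Claim hold equally for right modules, with $\theta^{-1}$ in place of $\theta$.

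*Proof of Theorem A.* Part 1 is the Claim with $j=n$ and $R=S$.

For part 2, put $X_j=\operatorname{Ext}_{A_j}(M,k)$. We show by induction that $X_j$ is finitely generated over $E_j$. The case $j=0$ is the hypothesis. If $X_{j-1}$ is finitely generated over $E_{j-1}$, then it is noetherian over $\pi(E_j)$, by Lemma 3 and the Claim. By (1), $X_j/z_jX_j$ embeds in $X_{j-1}$, so it is finitely generated over $E_j$. The graded Nakayama lemma gives the same for $X_j$.

By part 1, $X_n$ is then noetherian over $S$. It has a finite filtration by shifts of bigraded quotients of $E_n$, so its Hilbert series lies in $\Lambda_n$.

For part 3, put $E=E_n$. The Claim gives $\operatorname{Kdim}E\ge\gamma(E)=\operatorname{GKdim}E$, and $\gamma(E)\le n$. For the reverse inequality, let $N$ be a bigraded subquotient of $E$ with $\gamma(N)\le g$. The number
$$\lim_{s\to1}(1-s)^gH_N(s,1)$$
lies in $2^{-n}\mathbb Z_{\ge0}$, is additive in exact sequences, and is positive exactly when $\gamma(N)=g$. So any descending chain of bigraded submodules of $N$ has only finitely many factors with $\gamma=g$.

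By induction on $g$, the lattice of bigraded submodules of $N$ has deviation at most $g$, in the sense of [MR, §6.1]. Taking leading forms gives $\operatorname{Kdim}E\le\gamma(E)$. The same argument works on the right. ∎

*Proof of Proposition 1.* (a) Order power series in $t$ by the sign of the lowest nonzero coefficient of their difference. Multiplication by $1-t^d$ preserves this order. For any normal element $f\in B$ of degree $d>0$ we have $H_{B/(f)}\ge(1-t^d)H_B$, with equality if $f$ is a non-zero-divisor. If $\Omega_i$ were redundant, factoring out only the other elements would give the contradiction
$$H_A\ge H_C\prod_{j\ne i}(1-t^{d_j})>H_C\prod_j(1-t^{d_j})=H_A.$$

(b) We show by induction that $\Omega_1,\dots,\Omega_j$ are independent modulo $D_j$. Let $x$ be a minimal generator of $C$. Normality gives $x\Omega_j=\Omega_jx'+a$, with $x'\in\mathfrak m$ and $a\in I_{j-1}$ of degree $d_j+\deg x$. By hypothesis $I_{j-1}/D_{j-1}$ vanishes in this degree, so $a\in D_{j-1}$. Thus $D_{j-1}+\Omega_j\mathfrak m$ is a two-sided ideal containing $\mathfrak m\Omega_j$, and so it equals $D_j$.

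Now suppose
$$\sum_{i\le j}c_i\Omega_i=a+\Omega_jb,\qquad c_i\in k,\quad a\in D_{j-1},\quad b\in\mathfrak m.$$
Then $\Omega_j(c_j-b)\in I_{j-1}$, so regularity gives $c_j-b\in I_{j-1}$. Hence $c_j=0$ and $\Omega_jb\in D_{j-1}$. The other $c_i$ vanish by induction. ∎

## 5. Proofs of Theorem B and the Corollary

The monomial $\Omega_1=w^dx$ is normal in the domain $C$. Put $B=C/(\Omega_1)$. The element $\Omega_2=w^d-v^d$ commutes with $w$ and $v$, and
$$\Omega_2x-x\Omega_2=(1-q^d)\Omega_1.\tag{3}$$
So $\Omega_2$ is central in $B$. It is a non-zero-divisor there because $-\Omega_2$ is monic in the polynomial variable $v$. Thus $A=B/(\Omega_2)$ is a cci.

**Step 1: the algebra $E(B)$.** The algebra $E(C)$ is a quantum exterior algebra on the classes $\xi,\eta,\nu$ dual to $x,w,v$. These classes lift to $E^1(B)$, so $E(B)\to E(C)$ is onto. By (1), multiplication by $z=z_1$ is injective on $E(B)$. Hence $E(B)$ has basis
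$$\xi^a\eta^b\nu^cz^m\qquad(a,b,c\in\{0,1\},\ m\ge0).$$

The internal degree of $z$ is $d+1>2$. Therefore $\xi,\eta,\nu$ still square to zero and commute up to nonzero scalars in $E(B)$. The normalizing automorphism of $\Omega_1$ is $x\mapsto q^{-d}x$, $w\mapsto qw$, $v\mapsto v$. So, by Lemma 2, $z$ commutes with $\xi,\eta,\nu$ up to nonzero scalars, and
$$z\xi=\rho\,\xi z,\qquad\rho=q^{\pm d}.$$
We use only that $\rho$ is not a root of unity. The ideal $\mathfrak n=(\xi,\eta,\nu)$ satisfies $\mathfrak n^4=0$.

**Step 2: a derivation.** On the cobar complex of $B$, define
$$(\partial f)(a_1,\dots,a_{i-1})=\sum_{r=0}^{i-1}(-1)^rf(a_1,\dots,a_r,\Omega_2,a_{r+1},\dots,a_{i-1}).$$
In $\partial\delta f$, the terms in which $\Omega_2$ is multiplied by a neighbour cancel in pairs, because $\Omega_2$ is central. The other terms give $\partial\delta=-\delta\partial$. The formula also gives
$$\partial(ff')=(\partial f)f'+(-1)^{|f|}f\,\partial f'.$$
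So $\partial$ induces a graded derivation of $E(B)$ of degree $-1$. It kills every cochain pulled back from $A$. Hence the image $\bar E$ of $E(A)\to E(B)$ lies in $\ker\partial$.

Since $d\ge2$, we have $\partial\xi=\partial\eta=\partial\nu=0$. Let $g$ be the functional on $C$ giving the coefficient of $w^dx$ in the basis $\{w^ix^jv^l\}$. It vanishes on $D_1$ for degree reasons. So $f(\bar a,\bar b)=g(ab)$ is a cocycle for $B$, with class in $K_1=kz$. By (3), $\partial[f]=(1-q^d)\xi\ne0$.

After rescaling $z$, we may assume $\partial z=\xi$. Then
$$\partial(z^m)=(1+\rho+\dots+\rho^{m-1})\,\xi z^{m-1}\ne0\qquad(m\ge1).$$
It follows that $\ker\partial$ is spanned by the basis monomials with $a=1$ or $m=0$. In particular $\bar E\subseteq k+\mathfrak n$.

**Step 3: $E(A)$ is not finitely generated.** Let $Z$ be the kernel of left multiplication by $z_2$ on $E(A)$. The sequence (1) gives
$$\bar E\cong E(A)/z_2E(A),\qquad 0\to\bar E^i\to E^i(B)\to Z^{i-1}\to0.\tag{4}$$

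Suppose $E(A)$ is finitely generated. Then $\bar E$ is finitely generated and has nilpotent augmentation ideal, so it is finite-dimensional. Thus $E(A)$ is a finitely generated $k[z_2]$-module, and its submodule $Z$, which is killed by $z_2$, is finite-dimensional. By (4), $E(B)$ is finite-dimensional, contradicting Step 1.

A connected graded algebra that is noetherian on one side is finitely generated. So $E(A)$ is noetherian on neither side.

**Step 4: Betti numbers.** Take Hilbert series in the cohomological variable $s$. By (4),
$$(1-s^2)H_{E(A)}=H_{\bar E}-s^2H_Z=(1+s)H_{\bar E}-sH_{E(B)}.$$
Steps 1 and 2 give, with a coefficientwise inequality,
$$H_{E(B)}=\frac{(1+s)^3}{1-s^2},\qquad H_{\bar E}\le(1+s)^2\Bigl(1+\frac s{1-s^2}\Bigr).$$
Therefore
$$H_{E(A)}\le\frac{(1+s)^3}{1-s^2}=1+3s+4s^2+4s^3+\cdots.$$
By Step 3 the minimal resolution of $k$ is infinite, so no $E^i(A)$ vanishes. This proves Theorem B. ∎

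*Proof of the Corollary.* Proposition 1(b) and Theorem A give (ii)⇒(i).

Conversely, suppose $d_i=d_j+1$ with $i<j$. The field contains a nonzero $q$ that is not a root of unity. Place the two elements of Theorem B, with $d=d_j$, in positions $i$ and $j$. For each other position $l$, adjoin a central variable $y_l$ of degree one and use the element $y_l^{d_l}$. The resulting cci $A'$ has the algebra $A$ of Theorem B as a retract. So $E(A)$ is a quotient of $E(A')$, and $E(A')$ is not noetherian. ∎

## 6. Proof of Theorem C

We express the Betti numbers of a cci through line bundles on a K3 surface. The surface and the correspondences in Lemma 5 go back to Cayley; see [FGGL]. The idea of obtaining irrational asymptotics from an irrational ample cone is due to Cutkosky; see [CuS].

### The surface

Let $T=(T_{abl})$ be a trilinear form with rational coefficients on $V_1\times V_2\times V_3$, where $V_i=\mathbb C^4$. Choose $T$ with the following two properties.

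- The four equations $F_l=\sum_{a,b}T_{abl}Y_aZ_b=0$ define a smooth surface $X\subset\mathbb P(V_1)\times\mathbb P(V_2)$.
- For each $i$ and each $0\ne u\in V_i$, the bilinear form $T(u)$ on the other two spaces has rank at least $3$.

Both are nonempty open conditions. The first follows from Bertini's theorem. The second holds because matrices of rank at most $2$ have codimension $4$ in $\mathbb P^{15}$, so a general $\mathbb P^3$ misses them. Hence a rational choice of $T$ exists.

By adjunction and the Koszul resolution, $X$ is a K3 surface. Its two hyperplane classes satisfy $H_1^2=H_2^2=4$ and $H_1H_2=6$.

**Lemma 5.** *For integers $\alpha,\beta\ge1$,*
$$\sum_ih^i(X,\alpha H_1-\beta H_2)=2\,|1+\alpha^2-3\alpha\beta+\beta^2|.$$

*Proof.* Put $D=\alpha H_1-\beta H_2$. Riemann–Roch gives $\chi(D)=2(1+\alpha^2-3\alpha\beta+\beta^2)$. It suffices to show that $D$ has cohomology in at most one degree.

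Read the indices of the $V_i$ modulo $3$. We extend the two projections $\varphi_1,\varphi_2$ to morphisms $\varphi_j:X\to\mathbb P(V_j)$ for all $j\in\mathbb Z$. Suppose that for each $p\in X$ the line $\varphi_{j-1}(p)$ lies in the left kernel of the form $T(\varphi_j(p))$ on $V_{j-1}\times V_{j+1}$. This form then has constant rank $3$. Its right kernels form a line subbundle of $V_{j+1}\otimes\mathcal O_X$, which defines $\varphi_{j+1}$. The pair $\varphi_j,\varphi_{j+1}$ satisfies the same condition, and the construction also runs backwards.

The point $\varphi_j(p)$ determines $\varphi_{j\pm1}(p)$, and hence determines $p$. So $\varphi_j$ is injective, hence finite, and $H_j=\varphi_j^*\mathcal O(1)$ is ample.

The adjugate of $T(\varphi_j(p))$ is cubic in $\varphi_j(p)$, never vanishes, and spans the line $\varphi_{j-1}(p)\otimes\varphi_{j+1}(p)$. Therefore
$$H_{j-1}+H_{j+1}=3H_j .$$

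Put $\lambda=(3+\sqrt5)/2$. Solving this recurrence in the real plane spanned by $H_1$ and $H_2$ gives
$$H_j=\lambda^je_++\lambda^{-j}e_-.$$
The classes $e_\pm$ are limits of ample real classes, so they are nef. They are proportional to $H_2-\lambda^{\mp1}H_1$, so $e_\pm^2=0$. Then $H_1^2=4$ gives $e_+e_-=2$.

Write $D=c_+e_++c_-e_-$. Both coefficients are nonzero because $\lambda$ is irrational.

- If both are positive, $D$ lies in the cone spanned by some $H_j$ and $H_{j+1}$, so it is ample. By Kodaira vanishing it has only $H^0$.
- If both are negative, $D$ has only $H^2$, by Serre duality.
- If the signs differ, each of $D$ and $-D$ meets a nef class negatively. Neither is effective, so $D$ has only $H^1$. ∎

### The algebra

Let $\operatorname{char}k=0$. Let $\mathfrak a$ be an abelian Lie algebra with basis $x_1,\dots,x_4$. Let $V$ be an odd vector space with basis $y_1,\dots,y_4,w_1,\dots,w_4$. Set $\deg x_l=\deg y_a=1$ and $\deg w_b=2$. Let $\mathfrak a$ act on $V$ by
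$$x_l\cdot y_a=\sum_bT_{abl}w_b,\qquad x_l\cdot w_b=0 .$$

Let $\mathfrak h=V\oplus S^2V$, where $S^2V$ is the ordinary symmetric square, of dimension $36$. Make $\mathfrak h$ a Lie superalgebra by declaring $S^2V$ even and central and setting $[u,u']=uu'$ for $u,u'\in V$. Then $\mathfrak a$ acts on $\mathfrak h$ by derivations. Define
$$C=U(\mathfrak a\ltimes\mathfrak h),\qquad A=C/(S^2V)=U(\mathfrak a\ltimes V),$$
where $V$ is abelian in the last expression.

**Lemma 6.** *The algebra $A$ is a cci.*

*Proof.* List a homogeneous basis of $S^2V$ in order of nonincreasing degree. Since $\mathfrak a$ raises degrees, each element is central modulo its predecessors. By the Poincaré–Birkhoff–Witt (PBW) theorem it is a non-zero-divisor there. It remains to show that $C$ is noetherian and AS regular.

The Chevalley–Eilenberg complex of $\mathfrak h$ is the Koszul complex of the polynomial ring $S(V^*)$ on a basis of all quadrics. Its homology is finitely generated over $S(V^*)$ and killed by all quadrics, so it is finite-dimensional. Thus $U(\mathfrak h)$ has finite global dimension. So does $C$, which is an iterated Ore extension of $U(\mathfrak h)$.

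For the PBW filtration, $\operatorname{gr}C=S(\mathfrak a\oplus S^2V)\otimes\bigwedge V$. This algebra is noetherian, AS Gorenstein and of polynomial growth. Hence $C$ is noetherian of polynomial growth. By the spectral sequence of the filtration, $\operatorname{Ext}_C(k,C)$ is, on either side, a subquotient of the one-dimensional space $\operatorname{Ext}_{\operatorname{gr}C}(k,\operatorname{gr}C)$. It is nonzero because $C$ has finite global dimension. So $C$ is AS regular. ∎

### The Betti numbers

The algebra $A$ is defined over $\mathbb Q$, so we may compute its Betti numbers over $k=\mathbb C$. The Chevalley–Eilenberg complex computing $E(A)$ is
$$\textstyle\bigwedge(\xi_1,\dots,\xi_4)\otimes k[Y_1,\dots,Y_4,W_1,\dots,W_4].$$
All generators have cohomological degree one. Up to sign, the differential is
$$\sum_{a,b,l}T_{abl}\,\xi_l\,Y_a\frac{\partial}{\partial W_b}.$$

This complex is the direct sum, over $\alpha,\beta\ge0$, of the subcomplexes $\mathcal K(\alpha,\beta)$ with terms
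$$\mathcal K^p(\alpha,\beta)=\textstyle\bigwedge^p k^4\otimes k[Y]_{\alpha-4+p}\otimes k[W]_{\beta-p}\qquad(0\le p\le4).$$
The $p$-th term has cohomological degree $\alpha+\beta-4+p$.

The summands with $\alpha=0$ or $\beta=0$ have at most one nonzero term. Together they contribute $(1+s^4)/(1-s)^4$ to the Poincaré series.

Now let $\alpha,\beta\ge1$. The Koszul resolution of $\mathcal O_X(\alpha H_1-\beta H_2)$ on $\mathbb P^3\times\mathbb P^3$ has, in degree $p-4$, the term
$$\textstyle\bigwedge^pk^4\otimes\mathcal O(\alpha-4+p,\,-\beta-4+p).$$
Its differential is $\sum_l\xi_lF_l$. The first twist is at least $-3$ and the second is negative. So each line bundle has cohomology only in degree $3$, where it is
$$k[Y]_{\alpha-4+p}\otimes\bigl(k[Z]_{\beta-p}\bigr)^*.$$

In characteristic zero the graded dual of $k[Z]$ is $k[W]$, with $Z_b$ acting as $\partial/\partial W_b$. Thus applying $H^3$ to the resolution gives exactly $\mathcal K(\alpha,\beta)$. The hypercohomology spectral sequence has one row, so
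$$H^p(\mathcal K(\alpha,\beta))\cong H^{p-1}(X,\alpha H_1-\beta H_2).$$

These classes have cohomological degree within $4$ of $\alpha+\beta$. By Lemma 5,
$$\sum_{i\le m}\dim E^i(A)=\frac{m^4}{12}+2\sum_{\substack{\alpha,\beta\ge1\\ \alpha+\beta\le m}}|\alpha^2-3\alpha\beta+\beta^2|+O(m^3).$$
Divide by $m^4$, pass to the Riemann integral, and substitute $(\alpha,\beta)=m(r\tau,r(1-\tau))$. The limit is
$$\frac1{12}+\frac12\int_0^1|5\tau^2-5\tau+1|\,d\tau=\frac1{12}+\frac12\Bigl(\frac16+\frac1{3\sqrt5}\Bigr)=\frac16\Bigl(1+\frac1{\sqrt5}\Bigr).$$

Put $P(s)=\sum_i\dim E^i(A)s^i$. Abel summation gives
$$\lim_{s\to1^-}(1-s)^4P(s)=4+\frac4{\sqrt5}.$$
This number is irrational, so $P\notin\mathbb Q(s)$. By Fatou's theorem [Fa], a power series with integer coefficients that converges in the open unit disc is either rational or transcendental over $\mathbb Q(s)$. Hence $P$ is transcendental. ∎
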